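\documentclass[twocolumn,nofootinbib,prd,aps,amsmath,amssymb,tightenlines]{revtex4}

\begin{document}

\title{Sharp Selection Rules for Electron and Photon Final States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A heavy resonance seen in both $e^+e^-$ and $\gamma\gamma$ would point to a direct coupling of the electron to new physics. We derive selection rules that hold whatever that coupling is, assuming narrow resonances, unitarity and twice-subtracted dispersion relations. The lightest resonance of nonzero spin that decays to both final states has spin two, and at least $6/7$ of its photon pairs have opposite helicities, as in the decay of a Kaluza-Klein graviton. For the lightest such resonance of any even spin $J\ge2$, the ratio of the equal-helicity to the opposite-helicity diphoton width is at most $J(J-1)/[(J+1)(J+2)]$. Explicit amplitudes show that these assumptions allow no smaller constant. We also bound the chirality-violating dielectron width and the $ZZ$, $Z\gamma$ and $WW$ widths, and relate the dielectron and diphoton widths to an infinite sum over states that carry electron number.
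\end{abstract}

\maketitle

Electron pairs and photon pairs are among the cleanest final states in which the LHC can look for a heavy resonance. Randall and Wise~\cite{RW} observed that much would be learned from finding both. A resonance that reaches the electron only through Standard Model interactions cannot decay to both $e^+e^-$ and $\gamma\gamma$ at tree level. Two significant branching ratios therefore indicate that the electron couples directly to new physics, and that the spin is not one. Once a direct coupling is present their argument places no further restriction on the resonance, and general analyses treat its spin and helicity amplitudes as free parameters~\cite{PVW}. In this note we show that strong selection rules survive for arbitrary direct couplings.

To state them, write the diphoton width as $\Gamma_2+\Gamma_0$, where $\Gamma_2$ is the width to photons of opposite helicity and $\Gamma_0=\Gamma_{++}+\Gamma_{--}$ is the width to photons of equal helicity. Write the dielectron width as $\Gamma_L+\Gamma_R+\Gamma_F$, where the first two terms conserve chirality and the last flips it. Fix an even $J\ge2$, and call a resonance \emph{leading} if it is the lightest one of spin at least $J$ that decays to both final states. Under the assumptions listed below, a leading resonance has spin exactly $J$ and obeys
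\begin{align}
\Gamma_0&\le\frac{J(J-1)}{(J+1)(J+2)}\,\Gamma_2,\label{main}\\
\Gamma_F&\le\frac{2J}{J+1}\sqrt{\Gamma_L\Gamma_R}.\label{flip}
\end{align}
For $J=2$ the first inequality is $\Gamma_0\le\Gamma_2/6$. The constant in Eq.~(\ref{main}) is the best possible for every $J$. We do not assume $C$, $P$ or $CP$.

The closest earlier results concern the order in which spins appear in a spectrum. For scalar scattering, the masses at which successive spins first appear are increasing~\cite{Berman} and concave~\cite{BCGM,Rodina}. Huang, Lindwasser and Tsai~\cite{HLT} obtained such results for $\gamma\gamma\to\gamma\gamma$. They also showed that, with two subtractions and no gravity, an equal-helicity state of spin $J\ge2$ requires an opposite-helicity state of that spin at the same or a lower mass. For a leading resonance in that process this says $\Gamma_2\ne0$, but it allows any value of $\Gamma_0/\Gamma_2$. Helicity-two dominance has also long been inferred by saturating forward sum rules with known mesons~\cite{GK}, although those sum rules constrain only sums over resonances. To our knowledge Eqs.~(\ref{main}) and (\ref{flip}), the optimality of Eq.~(\ref{main}), and the resulting bounds on electroweak decays are new. The method is Martin's use of positivity at positive momentum transfer~\cite{Martin}. The bounds are analogous to the conformal collider bounds and their higher-spin extensions~\cite{HM}, and to causality bounds on graviton couplings~\cite{CEMZ}.

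We take the spins in increasing order, neglecting Standard Model masses. The first two cases are as in Ref.~\cite{RW}. A spin-zero resonance can decay to $e^+e^-$ only through a coupling that violates the chiral symmetry of the electron. A spin-one resonance cannot decay to two photons~\cite{Yang}.

For spin two and higher we use the fact that a resonance in $e^+e^-\to\gamma\gamma$ is a $t$-channel pole of the Compton amplitude for $e\gamma\to e\gamma$. Let $a=(h,\eta)$ and $b=(h',\eta')$ be the initial and final helicities of the electron and photon. We also write $h=L,R$ for $h=\mp1/2$. Set $\lambda_a=\eta-h$, $\cos\theta=1+2t/s$ and $\nu=(s-u)/2$. The kinematic singularities are removed by writing
\begin{equation}
{\cal M}_{ba}=s^{\sigma/2}(-t)^{\tau/2}(-u)^{\upsilon/2}f_{ba},
\label{kin}
\end{equation}
where $\sigma=|h+h'+\eta+\eta'|$, $\tau=|\lambda_a-\lambda_b|$ and $\upsilon=|\lambda_a+\lambda_b|$. The prefactor grows as $\nu^p$, with
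\begin{equation}
p=\frac{\sigma+\upsilon}{2}=\max\big(|h+h'|,|\eta+\eta'|\big)\le2 .
\end{equation}
Crossing the photons interchanges $s$ and $u$ and replaces $(\eta,\eta')$ by $(-\eta',-\eta)$. It preserves $\tau$ and $p$, and relates the corresponding functions $f$ by a phase, which is $+1$ when $a=b$.

We work at lowest order in a parameter that makes the resonances narrow, such as $1/N$ or the coupling of Standard Model fields to the new sector. Gravity and loops of massless particles are neglected, and the electron-exchange poles are subtracted from $f_{ba}$. Let $M$ be the mass of the resonance of interest. We make three assumptions.

(i) \emph{Analyticity.} At fixed $t$, the function $f_{ba}$ is singular only for $s\ge m^2$ or $u\ge m^2$, with $m>0$. For small $\nu$ and $t$ near the interval $[0,M^2]$, its only singularities are simple poles in $t$ due to finitely many resonances. No two of these have the same mass and spin. A continuum is allowed in $s$ and $u$, and in $t$ above $M^2$.

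(ii) \emph{Unitarity.} The absorptive part of ${\cal M}_{ba}$ is
\begin{equation}
A_{ba}(s,t)=\sum_j\rho^j_{ba}(s)\,d^j_{\lambda_a\lambda_b}(\theta),
\label{pw}
\end{equation}
where each $\rho^j$ is a positive semidefinite matrix.

(iii) \emph{Two subtractions.} For $t$ in some disc about zero, ${\cal M}_{ba}/s^2\to0$ at large $|s|$, and the twice-subtracted dispersion relation converges absolutely when Eq.~(\ref{pw}) is inserted. Nothing is assumed about the growth in $s$ near $t=M^2$.

We first relate the poles to decay widths. For $J\ge2$, let $C^J_{ba}(t)$ be the coefficient of $\nu^{J-p}$ in $f_{ba}$. Near a resonance of spin $J$ and mass $M$ the amplitude is, up to a phase,
\begin{equation}
{\cal M}_{ba}\simeq16\pi(2J+1)\frac{M\sqrt{\Gamma^e\Gamma^\gamma}}{M^2-t}\,d^J_{\mu\Lambda}(\theta_t),
\end{equation}
where $\mu=h+h'$, $\Lambda=\eta+\eta'$ and $\cos\theta_t=\pm2\nu/M^2$. Here $\Gamma^e$ is the width to the relevant $e^+e^-$ helicity state. For the photons, $\Gamma^\gamma=\Gamma_2$ if $|\Lambda|=2$. If $\Lambda=0$ it is $2\Gamma_{++}$ or $2\Gamma_{--}$, because the two photons are then identical. The expression for $d^J$ in terms of Jacobi polynomials shows that the residue of $f_{ba}$ is a polynomial in $\nu$ of degree $J-p$, and that at large $\nu$
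\begin{equation}
|d^J_{\mu\Lambda}|\simeq\sqrt{B_\mu B_\Lambda}\,\Big|\frac{\nu}{M^2}\Big|^J,\qquad B_k=\binom{2J}{J+k}.
\end{equation}
The resonance therefore gives no pole in $C^{J'}_{ba}$ for $J'>J$. The residue $r_{ba}=M^\tau\lim_{t\to M^2}(M^2-t)C^J_{ba}$ satisfies
\begin{equation}
|r_{ba}|=\frac{16\pi(2J+1)}{M^{2J-1}}\sqrt{B_\mu B_\Lambda\Gamma^e\Gamma^\gamma}.
\label{res}
\end{equation}
The resonance decays to both final states if and only if some $r_{ba}$ is nonzero.

Next we express the $C^J_{ba}$ through the absorptive part $\phi_{ba}$ of $f_{ba}$. For small $t$, assumption (iii) gives
\begin{equation}
C^J_{ba}(t)=\frac1\pi\int_{m^2}^\infty\!ds\,\frac{\phi_{ba}+\omega\,\phi^\times_{ba}}{(s+t/2)^{J-p+1}},
\label{disp}
\end{equation}
where $\phi^\times_{ba}$ belongs to the crossed amplitude and $\omega$ is a phase. For $a=b$ we have $p=2$, $\omega=(-1)^J$ and
\begin{equation}
\phi_{aa}=\frac1{s^2}\sum_j\rho^j_{aa}\,P^{(0,2|\lambda_a|)}_{j-|\lambda_a|}(1+2t/s).
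\label{diag}
\end{equation}
The off-diagonal $\phi_{ba}$ have similar expansions in the Jacobi polynomials $P^{(\tau,\upsilon)}(1+2t/s)$. All of these polynomials have nonnegative coefficients in $t$. Define
\begin{equation}
I^h_J(t)=\frac1\pi\int_{m^2}^\infty\!ds\sum_{\eta=\pm1}\frac{\phi_{aa}(s,t)}{(s+t/2)^{J-1}},\quad a=(h,\eta).
\label{I}
\end{equation}
Every term is nonnegative for $t\ge0$, and $C^J_{aa}=I^h_J$ for even $J$ and small $t$.

Now fix an even $J$ and let $M$ be the mass of a leading resonance. All $C^{J'}_{ba}$ with $J'\ge J$ are then regular for $0\le t<M^2$. We claim that Eq.~(\ref{disp}) holds for them on this whole interval.

Let $t_*>0$ be the supremum of the values of $t$ at which $I^h_J$ converges, and suppose that $t_*<M^2$. A polynomial with nonnegative coefficients obeys $|P(t)|\le P(|t|)$, so $I^h_J$ is analytic near $(0,t_*)$ and equals $C^J_{aa}$ there. Choose $0<t_0<t_*$ and $\delta$ with $t_*-t_0<\delta<2m^2$, such that $C^J_{aa}$ is analytic for $|t-t_0|<\delta$. Put $y=t-t_0$, $\alpha=1/(2s+t_0)$ and $\beta=1/(2m^2)$. Since $\alpha\le\beta$, the series
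\begin{equation}
\frac1{(1+\alpha y)(1-\beta y)}=\sum_{n\ge0}\frac{\beta^{n+1}-(-\alpha)^{n+1}}{\alpha+\beta}\,y^n
\end{equation}
has nonnegative coefficients. So does every term in the integrand of $(1-\beta y)^{1-J}I^h_J$, and we may integrate term by term for $0\le y<\delta$. The resulting series agrees with $(1-\beta y)^{1-J}C^J_{aa}$ at small $y$. It is therefore the Taylor series of that function and converges for $y<\delta$. Then $I^h_J$ converges beyond $t_*$, a contradiction. Thus $I^h_J$ converges for $0\le t<M^2$, and so does $I^h_{J'}$ for every $J'\ge J$.

The off-diagonal amplitudes are controlled by the diagonal ones. For $t>0$ the angle is imaginary, $\theta=i\chi$, and $d^j=\exp(\chi J_y)$ is a positive Hermitian matrix. Hence
\begin{equation}
|\rho^j_{ba}d^j_{\lambda_a\lambda_b}|^2\le\big(\rho^j_{aa}d^j_{\lambda_a\lambda_a}\big)\big(\rho^j_{bb}d^j_{\lambda_b\lambda_b}\big),
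\end{equation}
and the Cauchy-Schwarz inequality gives $|A_{ba}|^2\le A_{aa}A_{bb}$. From Eq.~(\ref{kin}) we have $t^{\tau/2}|\phi_{ba}|\le|A_{ba}|/s^p$ and $A_{aa}\le(s+t)^2\phi_{aa}$. It follows that
\begin{equation}
t^{\tau/2}|\phi_{ba}|\le\Big(1+\frac ts\Big)^2\Big(s+\frac t2\Big)^{2-p}\sqrt{\phi_{aa}\phi_{bb}}.
\label{dom}
\end{equation}
This bound also holds with absolute values inside the sum over $j$. The right side of Eq.~(\ref{disp}) thus converges absolutely and is analytic near $(0,M^2)$ for every $J'\ge J$, which proves the claim.

Let $\tilde I^h_J$ be Eq.~(\ref{I}) with an extra factor $(1+t/s)^2$ in the integrand. Inserting Eq.~(\ref{dom}) into Eq.~(\ref{disp}) gives
\begin{equation}
t^{\tau/2}|C^{J'}_{ba}|\le\big(\tilde I^h_{J'}\tilde I^{h'}_{J'}\big)^{1/2},
\label{CS}
\end{equation}
with an extra factor of two on the right if both helicities flip. To check this, let $\bar a=(h,-\eta)$. If the photon helicity is conserved, the direct and crossed terms combine as
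\begin{align}
&\sqrt{\phi_{aa}\phi_{bb}}+\sqrt{\phi_{\bar a\bar a}\phi_{\bar b\bar b}}\nonumber\\
&\qquad\le\sqrt{(\phi_{aa}+\phi_{\bar a\bar a})(\phi_{bb}+\phi_{\bar b\bar b})}.
\end{align}
If it flips, the amplitude crosses into itself and the two terms give $2\sqrt{\phi_{aa}\phi_{bb}}$. For $h=h'$ this is at most $\phi_{aa}+\phi_{\bar a\bar a}$. In each case the Cauchy-Schwarz inequality for the integral over $s$ gives the stated bound.

We can now let $t$ approach $M^2$ from below. Choose an even $K$ larger than every spin present at mass $M$. Then $I^h_K=C^K_{aa}$ stays bounded, while $I^h_J=C^J_{aa}$ has at most a simple pole. For $J<J'<K$, H\"older's inequality gives
\begin{equation}
I^h_{J'}\le(I^h_J)^{\xi}(I^h_K)^{1-\xi},\qquad\xi=\frac{K-J'}{K-J}<1,
\end{equation}
so that $(M^2-t)I^h_{J'}\to0$. Since $1+t/s$ is bounded, Eq.~(\ref{CS}) shows that no $C^{J'}_{ba}$ with $J'>J$ has a pole at $M^2$. The leading resonance therefore has spin exactly $J$.

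Furthermore, $\tilde I^h_J-I^h_J$ is at most a constant times $I^h_{J+1}$, so it does not contribute to the residue. Writing $r_h=r_{aa}$, we obtain
\begin{equation}
r_h=\lim_{t\to M^2}(M^2-t)I^h_J(t)\ge0,
\label{sum}
\end{equation}
and, when only one helicity flips,
\begin{equation}
|r_{ba}|^2\le r_hr_{h'}.
\label{key}
\end{equation}
For a double flip the same bound holds with a factor of four. Some $r_{ba}$ is nonzero, so $r_L$ and $r_R$ cannot both vanish. Hence $\Gamma_2>0$ and $\Gamma_L+\Gamma_R>0$.

It remains to insert Eq.~(\ref{res}) into Eq.~(\ref{key}). Flipping only the photon helicity, for an $h$ with $\Gamma_h>0$, gives
\begin{equation}
2B_0\Gamma_{++}\le B_2\Gamma_2,\qquad2B_0\Gamma_{--}\le B_2\Gamma_2 .
\end{equation}
Adding these gives Eq.~(\ref{main}), whose constant is $B_2/B_0$. Flipping only the electron helicity bounds each of the two chirality-violating widths by $(B_1/B_0)\sqrt{\Gamma_L\Gamma_R}$. Since $B_1/B_0=J/(J+1)$, this gives Eq.~(\ref{flip}) and completes the derivation.

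The constant in Eq.~(\ref{main}) cannot be lowered without further assumptions. To show this we construct, for any even $J\ge2$ and any $0<x<1$, amplitudes that satisfy (i)--(iii) and for which $\Gamma_0/\Gamma_2$ is $x^2$ times the bound. Use units with $M=1$, let $D$ be a large integer, and define
\begin{equation}
w_n=1+\frac tn,\qquad Q_n=\prod_{k=n+1}^{n^J}\Big(1+\frac tk\Big).
\end{equation}
Take parity and chirality to be conserved. Let $f_{aa}$ be $F(s,u)$ for $|\lambda_a|=1/2$ and $F(u,s)$ for $|\lambda_a|=3/2$, and let the function $f$ that flips the photon helicity be $G$, where
\begin{align}
F&=\sum_{n\ge1}\frac{Q_n}{n}\,w_n^{(D+1)n-1}\Big[\frac{w_n}{n-s}+\frac1{n-u}\Big],\nonumber\\
G&=x\,{\rm e}\sum_{n\ge1}Q_n\,w_n^{Dn-1}\Big[\frac1{n-s}-\frac1{n-u}\Big].
\label{example}
\end{align}
Here ${\rm e}=\exp(1)$. The function $G$ is odd in $\nu$, as Bose symmetry of the photons requires.

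At large $n$, Stirling's formula gives $Q_n\simeq n^{(J-1)t}$, while $w_n^{Dn}\to{\rm e}^{Dt}$. For small $t$ the sums converge, with $F\to0$ and $G/\nu\to0$ at large $\nu$ away from the poles. Each summand has an asymptotic expansion in the powers $n^{(J-1)t-k}$, $k\ge2$, with coefficients polynomial in $t$ and $\nu$. Summing these terms gives the zeta functions $\zeta(k-(J-1)t)$. Thus $F$ and $G$ continue to meromorphic functions, whose $t$-channel poles are simple, lie at $t=(k-1)/(J-1)$, and have polynomial residues. Expanding Eq.~(\ref{example}) in $\nu$ shows that spin $J'$ does not appear below $t=(J'-1)/(J-1)$. At $t=1$, the coefficients of $\nu^{J-2}$ in $F$ and of $\nu^{J-1}$ in $G$ give
\begin{equation}
r_h=\frac{2\,{\rm e}^{D+1}}{J-1},\qquad|r_{\bar aa}|=x\,r_h .
\end{equation}
This is the desired ratio of widths.

We must still check unitarity at each pole $s=n$. There $w_n$ equals $w=\cos^2(\theta/2)$, and each factor $1+t/k=(1-n/k)+(n/k)w$ of $Q_n$ has positive coefficients in $w$. The residue of ${\cal M}$ is therefore a positive combination of $2\times2$ matrices with entries
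\begin{align}
\text{diagonal:}&\quad w^{N'}\cos(\theta/2),\nonumber\\
\text{off-diagonal:}&\quad x\,{\rm e}\,n\,(1-w)\,w^{N-1}\cos(\theta/2),
\end{align}
where $N\ge Dn$ and $N'=N+n$. We project them on the $d^j$ using
\begin{align}
&\int_0^1\!dw\,(1-w)^\tau w^{\upsilon+q}P_k^{(\tau,\upsilon)}(2w-1)\nonumber\\
&\qquad=\frac{(k+\tau)!\,(q+\upsilon)!\,q!}{k!\,(q-k)!\,(q+k+\tau+\upsilon+1)!},
\end{align}
which follows from Rodrigues' formula and vanishes for $k>q$. Put $j=\ell+1/2$ and
\begin{equation}
a_\ell(q)=\frac1{q+2}\prod_{i=1}^\ell\frac{q+1-i}{q+2+i}.
\end{equation}
The diagonal projections are $a_\ell(N')$ for $|\lambda|=1/2$ and, when $\ell\ge1$, $(1+2/N')a_\ell(N')$ for $|\lambda|=3/2$. Both are nonnegative. The function $d^j_{3/2,-1/2}$ carries the normalization factor $\sqrt{(\ell+2)/\ell}$, so the off-diagonal projection has magnitude
\begin{equation}
c_\ell=x\,{\rm e}\,n\,\frac{(\ell+1)\sqrt{\ell(\ell+2)}}{N(N+1)}\,a_\ell(N).
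\end{equation}
It vanishes unless $1\le\ell\le N$. For such $\ell$ and $N\le q\le N'$,
\begin{align}
\frac{d}{dq}\ln\big[(q+2)a_\ell(q)\big]&=\sum_{i=1}^\ell\frac{2i+1}{(q+1-i)(q+2+i)}\nonumber\\
&\ge\frac{\ell(\ell+2)}{(N'+2)^2}.
\end{align}
Integrating over $q$ and setting $z=n(\ell+1)^2/(N'+2)^2$, we find
\begin{align}
\frac{c_\ell}{a_\ell(N')}&\le x\Big(\frac{N'+2}{N}\Big)^3z\,{\rm e}^{1-z}\,{\rm e}^{n/(N'+2)^2}\nonumber\\
&\le x\,(1+3/D)^3\,{\rm e}^{1/D^2}.
\end{align}
For large enough $D$ this is less than one for all $n$, $N$ and $\ell$. Every $\rho^j$ is then positive semidefinite. Positivity and the convergence of Eq.~(\ref{example}) at small $t>0$ also give the absolute convergence required in (iii). This proves that Eq.~(\ref{main}) is optimal under our assumptions. We do not claim that the example comes from a complete theory.

We turn to the implications, beginning with what the two decay modes say about the electron. Suppose that the absorptive part of the Compton amplitude contains only partial waves with $j\le c\sqrt s$, for some constant $c$. Since $\sinh(\chi/2)=\sqrt{t/s}$, the polynomial in Eq.~(\ref{diag}) is at most $d^j_{\lambda\lambda}\le{\rm e}^{j\chi}\le{\rm e}^{2c\sqrt t}$. Then
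\begin{equation}
I^h_2(t)\le{\rm e}^{2c\sqrt t}I^h_2(0),
\end{equation}
and Eq.~(\ref{sum}) gives $r_L=r_R=0$. In such a theory no resonance of nonzero spin, in the mass range where (i) holds, decays to both final states.

The tree-level rule of Ref.~\cite{RW} for higher spins is the special case $\rho^j=0$. If the electron has only Standard Model gauge couplings $g$, the amplitude to produce new particles in an $e\gamma$ collision is of order $g^3$. The absorptive part is then of order $g^6$, while a tree-level pole would be of order $g^4$. We see that the same rule holds with direct couplings, as long as the spins produced in the $e\gamma$ channel grow no faster than their masses.

If the absorptive part is itself made of narrow resonances, as in a large-$N$ theory, these are excited electrons. Let them have masses $m_n$, spins $j_n$, and widths $\Gamma_{na}$ to the $e\gamma$ helicity state $a$. Each contributes $16\pi^2(2j_n+1)m_n\Gamma_{na}\delta(s-m_n^2)$ to $\rho^{j_n}_{aa}$. For the leading spin-two resonance, Eqs.~(\ref{res}) and (\ref{sum}) become
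\begin{align}
\sqrt{\Gamma_h\Gamma_2}={}&\frac{M^3}{10}\lim_{t\to M^2}(M^2-t)\sum_{n,\eta}\frac{(2j_n+1)\Gamma_{na}}{m_n^3(m_n^2+t/2)}\nonumber\\
&\times P^{(0,2|\lambda_a|)}_{j_n-|\lambda_a|}(1+2t/m_n^2).
\end{align}
There must be infinitely many excited electrons, with $j_n/m_n$ unbounded. The need for an infinite tower to build a crossed-channel pole is familiar from duality~\cite{BCGM,CKSZ}. Here it shows that, in this class of theories, the electron has the spectrum of a composite particle, a possibility that Ref.~\cite{RW} favored on grounds of naturalness. The sum rule does not bound the mass of the first excitation.

Our results also restrict decays to weak bosons. Suppose that the resonance is an electroweak singlet, and that no lighter resonance of spin at least $J$ decays to both $e^+e^-$ and a pair of electroweak gauge bosons. Assume (i)--(iii) with the photon replaced by the hypercharge boson $B$ and by $W^3$. Collect the amplitudes for the helicity states $+-$, $++$ and $--$ into vectors $v_B$ and $v_W$, normalized so that $|v|^2$ is the width. By Eq.~(\ref{sum}) their first components have the same phase. Equation~(\ref{main}) limits the other components, and so
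\begin{equation}
{\rm Re}\,v_B^\dagger v_W\ge\Big(1-\frac{B_2}{B_0}\Big)|v_B^{+-}||v_W^{+-}|\ge0 .
\label{angle}
\end{equation}
With $s_W$ and $c_W$ the sine and cosine of the weak mixing angle, the widths to transverse bosons are
\begin{align}
\Gamma_{\gamma\gamma}&=|c_W^2v_B+s_W^2v_W|^2,\nonumber\\
\Gamma_{ZZ}&=|s_W^2v_B+c_W^2v_W|^2,\nonumber\\
\Gamma_{Z\gamma}&=2s_W^2c_W^2|v_W-v_B|^2,\nonumber\\
\Gamma_{WW}&=2|v_W|^2 .
\end{align}
Gauge invariance alone would allow the two terms in $\Gamma_{\gamma\gamma}$ or $\Gamma_{ZZ}$ to cancel, but Eq.~(\ref{angle}) forbids this. Expanding the squares and using $c_W>s_W$ gives
\begin{gather}
\frac{s_W^4}{c_W^4}\le\frac{\Gamma_{ZZ}}{\Gamma_{\gamma\gamma}}\le\frac{c_W^4}{s_W^4},\nonumber\\
\frac{\Gamma_{Z\gamma}}{\Gamma_{\gamma\gamma}}\le\frac{2c_W^2}{s_W^2},\qquad
\frac{\Gamma_{WW}}{\Gamma_{\gamma\gamma}}\le\frac{2}{s_W^4}.
\end{gather}
In particular, such a resonance must also decay to $ZZ$.

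The standard example with both decay modes is the Kaluza-Klein graviton of the Randall-Sundrum (RS) model~\cite{RS}, with the Standard Model on the TeV brane. It couples to the stress tensor, so $\Gamma_0=\Gamma_F=0$ and $v_B=v_W$. Table~1 compares it with the general bounds. Its tree-level exchange grows as $s^2$, and any completion of the model that satisfies (iii) must supply the states needed in Eq.~(\ref{sum}).

\begin{center}
\begin{tabular}{lcccc}
\hline
&$\Gamma_0$&$\Gamma_{ZZ}$&$\Gamma_{Z\gamma}$&$\Gamma_{WW}$\\
\hline
Lower bound&$0$&$0.089$&$0$&$0$\\
Upper bound&$1/7$&$11.2$&$6.7$&$37.8$\\
RS graviton&$0$&$1$&$0$&$2$\\
\hline
\end{tabular}
\end{center}
\noindent Table~1: Widths of a leading spin-two singlet in units of $\Gamma_{\gamma\gamma}$, for $s_W^2=0.23$. Only transverse $W$ and $Z$ bosons are counted.
\vskip0.15in

Different photon helicities do not interfere in the unpolarized rate. At least $6/7$ of the diphoton events from any leading spin-two resonance therefore have the angular distribution of a graviton with the same polarization. A graviton-like distribution is thus expected well beyond the RS model. This adds weight to the test ${\rm Br}(\gamma\gamma)/{\rm Br}(e^+e^-)=2$ advocated in Ref.~\cite{RW}, a ratio that our assumptions leave free.

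Conversely, suppose that a resonance seen in both channels has spin three or more, or has spin two with $\Gamma_0>\Gamma_2/6$. Then a lighter spin-two resonance must also decay to both, although we obtain no lower bound on its rate. This applies, for example, to a $J^P=2^-$ state with parity-conserving couplings, for which $\Gamma_2=0$.

The derivation of Eq.~(\ref{main}) used nothing about the electron except that it is massless with $|h|\le1$. It applies equally when the electron is replaced by a massless neutral pion or by a second photon. In the latter case it sharpens the helicity ordering of Ref.~\cite{HLT}, for two subtractions and no gravity, into a bound on widths. The pion case suggests a comparison with QCD, although real mesons are only approximately narrow. The equal-helicity fraction in $f_2(1270)\to\gamma\gamma$ is about $9\%$~\cite{DP}, below the limit $1/7\simeq14\%$.

To summarize, the $e^+e^-$ and $\gamma\gamma$ final states remain highly restrictive when the electron couples directly to new physics. Under assumptions (i)--(iii), a resonance seen in both is either a scalar with a chirality-violating coupling, or belongs to a spectrum whose lightest member of nonzero spin in these channels has spin two. That member decays to opposite-helicity photons at least six times as often as to equal-helicity photons, and the factor of six cannot be increased.

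\end{document}
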